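# Dynamic Type Matching Without a Supply Forecast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a platform that matches heterogeneous demand and supply period by period, with arbitrary matching rewards. We ask how much of the hindsight-optimal reward it can guarantee, and what it must know to do so. When demand is impatient and independent across periods, a bid-price policy earns at least half of the hindsight optimum with no information about future supply. Supply may be nonstationary, correlated, or chosen by an adversary who watches the demand and the platform's decisions. One half is the best possible ratio even when all supply is known in advance, so a supply forecast has no worst-case value. The result extends to indivisible units and to fixed posted prices for gross-substitutes buyers. When both sides are patient, no constant ratio is possible without a model of supply. With independent periods, we give a policy that guarantees 1/3 and prove that none guarantees 0.492. Thus the ratio 1/2 recently established for Poisson arrivals does not extend to the general model.

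## 1. Introduction

A platform that relies on crowdsourced supply must ration a resource it does not control. Whenever it assigns a driver or a unit of stock, it gives up the option of using that unit on a better request later. The value of this option depends on both the demand and the supply still to come.

Hu and Zhou (2018) formulate this trade-off as *dynamic type matching* and identify reward structures under which an optimal policy follows a priority hierarchy. Even under those structures, the amounts to hold back come from a high-dimensional dynamic program that takes the law of future supply as an input. Two features of real platforms limit this approach.

*Rewards need not be structured.* A reward may combine distance, quality, compatibility and time of day. There is then no reason to expect a priority hierarchy.

*Supply is hard to forecast.* Suppliers enter in waves, react to recent demand, and return at times and places that depend on earlier assignments. Hu and Zhou explicitly exclude dependence of future arrivals on current decisions.

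We ask what a platform can guarantee when both features are present. The benchmark is the best plan in hindsight. By the classical prophet inequality, no policy can guarantee more than half of this benchmark, even with a single known unit of supply. One would expect ignorance of future supply to cost a further factor. We show that, when demand is impatient, it does not.

### Main results, applications and implications

In the table, $T$ is the number of periods. Demand is independent across periods in every row.

| Who waits | What is assumed about supply | Best guaranteed ratio |
|---|---|---|
| Supply only | Known in advance | $1/2$ (classical) |
| Supply only | Nothing | $1/2$ (Theorem 1) |
| Both sides | Nothing | At most $1/T$ (Proposition 3) |
| Both sides | Known law, independent periods | In $[1/3,\,0.492)$ (Theorems 2 and 3) |

**Impatient demand.** Our policy attributes the value of future demand to supply in order of *seniority*. A new cohort of supply is credited with what it adds to the cohorts that arrived before it, and its bid price is the expected sum of its future credits.

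These credits do not depend on later arrivals, so no supply forecast is needed. Because cohorts are substitutes, whatever stock remains is worth at least the sum of its credits, however it was depleted. We use this fact in place of any independence assumption on supply. The result has the following applications.

*Ride-hailing and task assignment.* The guarantee holds when drivers respond to observed demand and to past assignments. The comparison is with the best use of the supply stream that actually materialized.

*Capacity management with upgrading.* Shumsky and Zhang (2009) and Yu et al. (2015) allocate fixed capacities among customer classes. Our guarantee allows any substitution pattern, together with returns and cancellations that the firm cannot model.

*Posted-price marketplaces.* Each item can be priced once, when it is listed. Buyers then choose for themselves and generate half of the optimal welfare.

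**Patient demand.** When both sides wait, each arrival is first a request and then a resource. We treat the leftover requests as an arbitrary supply stream and apply the first result. A second attribution, in reverse order of seniority, decides how much of each arrival to keep. This gives the ratio 1/3.

A four-period example shows that 1/2 is out of reach. We do not determine the exact constant in this case.

## 2. Literature Review

Prophet inequalities begin with Krengel and Sucheston (1978) and Samuel-Cahn (1984). The ratio 1/2 extends to matching (Alaei et al. 2012) and to posted prices in combinatorial auctions (Feldman et al. 2015) when the resources are known at the outset. Ezra et al. (2022) obtain 1/2 when vertices arrive one at a time, provided each vertex's edge weights are independent of all earlier information. That condition fails here, because the options of a new arrival depend on which types arrived before it.

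Truong and Wang (2019) and Dickerson et al. (2018) give constant guarantees when both sides arrive at random and one side must be served at once. They require a stochastic model of both sides. Kang et al. (2025) allow arbitrary replenishment and preserve known ratios when the initial inventory is large. Theorem 1 needs neither a supply model nor any initial inventory, and its ratio is optimal.

A related literature studies stationary Poisson arrivals with exponential abandonment (Collina et al. 2020, Aouad and Saritaç 2022, Kessel et al. 2022, Patel and Wajc 2024, AmaniHamedani et al. 2024, Cohen 2026). Arnosti and Simon (2025) prove the ratio 1/2 for homogeneous abandonment rates, and Arnosti et al. (2026) prove it in general, with both sides patient. Their model has hidden individual departure times. Ours has deterministic carry-over and much more general arrivals, so neither contains the other. Theorem 3 shows that their ratio fails in our model.

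We use several known ideas:

- Splitting reward into price revenue and surplus is standard in prophet inequalities (Kleinberg and Weinberg 2012, Feldman et al. 2015).
- Backward recursions for linear resource values appear in Rusmevichientong et al. (2020) and, with correlated demand, in Jiang (2023). Those recursions use the whole set of resources.
- Crediting items with their marginal values in arrival order underlies the greedy analysis of submodular welfare (Lehmann et al. 2006).
- Substitutability in the assignment problem is due to Shapley (1962). Our proof of it is a lattice argument in the manner of Topkis (1978).

To our knowledge, the combination that removes the need for a supply forecast is new, as are the bounds for two patient sides.

## 3. The Model

We use the model of Hu and Zhou (2018). There are $T$ periods, $m$ demand types and $n$ supply types, and the system starts empty. In period $t$ the platform observes arrivals $\mathbf D^t\in\mathbb R_+^m$ and $\mathbf S^t\in\mathbb R_+^n$. It then matches any available quantities, earning $r_{ij}^t$ per unit of type $i$ demand matched with type $j$ supply. The rewards are arbitrary known numbers. A fraction $\alpha\in[0,1]$ of unmatched demand and a fraction $\beta\in[0,1]$ of unmatched supply carry over.

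Let $H$ be the largest total reward attainable for the realized arrivals. A policy *guarantees the ratio* $\gamma$ if its expected reward is at least $\gamma\,\mathbb E H$. Let $\mathcal H_t$ denote the history of arrivals and decisions through period $t$. We consider two assumptions, one at a time.

**Assumption 1 (Arbitrary supply).** The vector $\mathbf D^t$ has a known law with finite mean and is independent of $\mathcal H_{t-1}$. The vector $\mathbf S^t$ may be any unknown, possibly randomized, function of $\mathcal H_{t-1}$ and $\mathbf D^t$.

**Assumption 2 (Independent periods).** The pair $(\mathbf D^t,\mathbf S^t)$ has a known law with finite mean and is independent of $\mathcal H_{t-1}$.

Both assumptions allow nonstationarity and any dependence within a period.

A *cohort* is the quantity of one type that arrives in one period. We measure it in units at arrival. Thus matching one unit in period $t$ from a supply cohort of period $s$ uses $\beta^{-(t-s)}$ units of that cohort, and likewise with $\alpha$ for demand. Matches that involve a fully departed cohort are excluded.

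A plan for cohorts aggregates to a feasible plan for types. Conversely, a plan for types can be split among cohorts in proportion to their remaining quantities. We may therefore work with cohorts throughout.

## 4. Impatient Demand and Arbitrary Supply

### 4.1. An allocation problem and its shares

We state the main result for a slightly more general problem, which we use again in Section 5.

**Definition 1 (Allocation problem).** There are finitely many resources, requests and activities.

(i) Resource $u$ arrives in period $s(u)$ with size $c_u\ge0$. Resources are numbered in order of arrival, with ties broken in a fixed way.

(ii) Request $v$ belongs to period $t(v)$ and has size $d_v\ge0$.

(iii) Activity $e$ joins a resource $u(e)$ to a request $v(e)$ with $s(u(e))\le t(v(e))$. Its level $q_e\ge0$ must be chosen in period $t(v(e))$. Each unit earns $w_e$, uses $a_e>0$ of the resource, and uses $b_e>0$ of the request. The numbers $a_e$ and $b_e$ are known constants.

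(iv) A signal $\theta_t$ determines the request sizes and rewards of period $t$. It has a known law and is independent of $\mathcal H_{t-1}$. Request sizes are integrable and rewards are bounded.

(v) The size $c_u$ is revealed before the decision in period $s(u)$ and is otherwise unrestricted.

With $\alpha=0$ and Assumption 1, dynamic type matching is an allocation problem. Resources are supply cohorts, requests are demand cohorts, $\theta_t=\mathbf D^t$, $a_e=\beta^{-(t-s)}$, $b_e=1$, and $w_e=r_{ij}^t$.

Fix a set of activities, their rewards and the request sizes. For resource sizes $\mathbf x\geq 0$, let

$$
g(\mathbf x)=\max_{\mathbf q\ge0}\Big\{\sum_e w_eq_e:\ \sum_{e:u(e)=u}a_eq_e\le x_u\ \ \forall u,\quad \sum_{e:v(e)=v}b_eq_e\le d_v\ \ \forall v\Big\}. \tag{1}
$$

Given an order on the resources, let $\mathbf c^{\le u}$ agree with $\mathbf c$ up to and including $u$ and be zero elsewhere. Define $\mathbf c^{<u}$ similarly. The *share* of $u$ in $g$ at $\mathbf c$ is

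$$
Y_u=\frac{g(\mathbf c^{\le u})-g(\mathbf c^{<u})}{c_u},
$$

with $Y_u=0$ if $c_u=0$.

**Lemma 1.** *For any order, the shares are nonnegative and satisfy*

$$
g(\mathbf c)=\sum_u c_uY_u,\qquad\quad g(\mathbf x)\ge\sum_u x_uY_u\quad\text{for all }0\le\mathbf x\le\mathbf c .
$$

The shares thus give a linear lower bound on the value of any depleted stock, and the bound is exact for the full stock. The share of a resource does not involve the resources that follow it.

### 4.2. The seniority policy

Given bid prices $p_u^t$, let $G_t(\mathbf x,\theta)$ be the value of (1) for the activities of period $t$ under signal $\theta$, with rewards $w_e-a_ep^t_{u(e)}$. Let $Y_u^t(\theta)$ be the share of $u$ in $G_t(\cdot,\theta)$ at $\mathbf c$, in order of arrival. It depends only on $\theta$ and on the sizes and period-$t$ prices of resources $1,\dots,u$.

**Definition 2 (Seniority policy).** When resource $u$ arrives, compute its prices from

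$$
p_u^T=0,\qquad p_u^{t-1}=p_u^t+\mathbb E_\theta\,Y_u^t(\theta),\qquad t=T,\dots,s(u)+1, \tag{2}
$$

where $\theta$ is a fresh draw from the law of $\theta_t$. In period $t$, with remaining resource sizes $\mathbf x^t$, implement an optimal solution of $G_t(\mathbf x^t,\theta_t)$.

The prices use the *original* sizes of older cohorts, including quantities that have already been matched. They use nothing about later cohorts. If each $\mathbf D^t$ takes at most $K$ values, pricing a cohort requires at most $2KT$ transportation problems.

For example, suppose that $\beta=1$, all cohorts are single units, and one customer arrives per period. Write $r_u$ for that customer's reward from unit $u$. Then

$$
Y_u^t=\Big(r_u-p_u^t-\max_{u'<u}\,(r_{u'}-p_{u'}^t)^+\Big)^+,
$$

where an empty maximum is zero. A unit earns credit only for the surplus it offers beyond its seniors.

**Theorem 1.** *In every allocation problem, the seniority policy earns in expectation at least half of the expected hindsight optimum. In particular, if $\alpha=0$ and Assumption 1 holds, it guarantees the ratio $1/2$ for every $\beta$, every reward structure, and any numbers of types and periods.*

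Exchanging the two sides gives the same result for $\beta=0$, with independent supply and arbitrary patient demand. The classical example shows that the constant cannot be improved.

**Proposition 1.** *For $\alpha=0$ and any $\beta>0$, no ratio above $1/2$ can be guaranteed, even if the supply sequence is known in advance.*

### 4.3. Indivisible units and posted prices

If $\beta\in\{0,1\}$ and arrivals are integral, each period's problem is a transportation problem with integral capacities. The policy can then take integral decisions, so Theorem 1 holds for indivisible units with no rounding loss.

The prices can also be held constant, and the requests can be buyers who choose bundles. Below, valuations are defined on a finite set of possible items, vanish on the empty set, and have integrable maxima.

**Corollary 1.** *(i) Theorem 1 remains true if (2) is replaced by a constant price $p_u^t=p_u$, the unique solution of*

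$$
p_u=\sum_{t>s(u)}\mathbb E_\theta\,Y_u^t(\theta). \tag{3}
$$

*(ii) Suppose one buyer arrives per period, with a gross-substitutes valuation drawn from a known law independently of the past. Indivisible items arrive arbitrarily, each with an announced last period of sale. Each item can be given one price on arrival, never revised, so that the buyers' own purchases yield at least half of the expected hindsight welfare.*

### 4.4. Correlated demand

If demand is arbitrarily correlated across periods, no constant fraction of hindsight is attainable, even with one unit of supply (see Hill and Kertz 1992). The seniority policy still competes with a platform that has a perfect supply forecast.

**Proposition 2.** *Let $\alpha=0$, and let the demand process have any known law with finite means. Replace the recursion in (2) by*

$$
p_u^{t-1}=\mathbb E\big[p_u^t+Y_u^t(\mathbf D^t)\,\big|\,\mathbf D^1,\dots,\mathbf D^{t-1}\big].
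$$

*For every fixed supply sequence, this policy earns at least half the expected reward of any policy that observes demand online and is told the supply sequence in advance.*

## 5. Patient Demand and Patient Supply

Impatience of demand is essential to Theorem 1.

**Proposition 3.** *For every $\alpha>0$, no ratio above $1/T$ can be guaranteed under Assumption 1, even with deterministic demand.*

We therefore impose Assumption 2 for the rest of this section and write $\theta_t=(\mathbf D^t,\mathbf S^t)$.

### 5.1. A policy with two attributions

Order all cohorts by arrival period, placing supply before demand within a period. Let cohort $k$ have arrival period $s(k)$ and size $c_k$.

For each demand cohort, supply cohort and period $\tau$ in which they can be matched, create an activity $e$ with gross reward $r_e=r_{ij}^\tau$. Its resource $u(e)$ is the earlier of the two cohorts, and its request $v(e)$ is the later one. The coefficients $a_e$ and $b_e$ are the amounts of these cohorts used by one unit matched in period $\tau$. Our policy fixes $q_e$ when the later cohort arrives and sets both quantities aside until $\tau$.

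Each cohort $k$ receives a *reservation value* $\rho_k\ge0$, which is a function of $\theta_{s(k)}$ alone. Define net rewards

$$
w_e=r_e-b_e\rho_{v(e)}.
$$

Let $F(\mathbf x)$ be the value of (1) for all these activities, with resource sizes $\mathbf x$ and request sizes $\mathbf c$. In $F$, the resource and request roles of a cohort have separate constraints. Let $\Phi_k$ be the share of resource $k$ in $F$ at $\mathbf c$, in *reverse* order of arrival, and set

$$
\rho_k=\tfrac12\,\mathbb E[\Phi_k\mid\theta_{s(k)}]. \tag{4}
$$

The share $\Phi_k$ involves only resources from $k$ onward, and hence only requests after $k$. So (4) is a backward recursion, and $\Phi_k$ is a function of $\theta_{s(k)},\dots,\theta_T$.

The activities form two allocation problems, one for each side of the market in the role of resource. We run the seniority policy on both, using net rewards. In each period:

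1. The new supply cohorts act as requests for older demand resources. What they do not use becomes supply resources.
2. The new demand cohorts act as requests for supply resources. What they do not use becomes demand resources for the next period.

**Theorem 2.** *Under Assumption 2, this policy guarantees the ratio $1/3$ for all $\alpha,\beta\in[0,1]$ and all rewards.*

The two orders play different roles. Leftover quantities depend on the past in a complicated way, but Theorem 1 accepts any such stream of resources. Shares in reverse order depend only on the present and the future, so they can be averaged without knowing that dependence.

### 5.2. One half is not attainable

**Theorem 3.** *For every $\alpha,\beta\in(0,1]$, there is an instance satisfying Assumption 2, with four periods and four types on each side, in which every policy earns less than $0.492\,\mathbb EH$.*

In the example, two supply units can each serve a rare, valuable customer. The earlier unit loses an alternative use exactly when the later unit arrives. The later unit's alternative use is a waiting demand, which is tempted away exactly when the earlier unit arrives. Each unit is thus most likely to be left over when the other is present and it is least needed.

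## 6. Conclusion

With impatient demand, a platform that knows only the law of demand achieves the same worst-case ratio as one that knows all its future supply. The policy needs no structure on rewards and solves only static problems. With patient demand, a supply model becomes necessary, and even independent periods do not restore the ratio 1/2.

The exact ratio for two patient sides remains open. It would also be useful to know whether Corollary 1 extends to all submodular valuations, and whether unannounced supply departures can be combined with arbitrary supply arrivals.

## Appendix: Proofs

**Proof of Lemma 1.** The function $g$ is nondecreasing, and $g(\mathbf 0)=0$ because every $a_e>0$. This gives nonnegativity of the shares and, by telescoping, the identity.

By duality,

$$
g(\mathbf x)=\min_{\boldsymbol\mu,\boldsymbol\nu\ge0}\{\mathbf x\cdot\boldsymbol\mu+\mathbf d\cdot\boldsymbol\nu:\ a_e\mu_{u(e)}+b_e\nu_{v(e)}\ge w_e\ \ \forall e\},
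$$

so $g$ is concave. Let $(\boldsymbol\mu,\boldsymbol\nu)$ and $(\boldsymbol\mu',\boldsymbol\nu')$ be optimal for $\mathbf x$ and $\mathbf x'$. Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. Since $a_e,b_e>0$, both $(\boldsymbol\mu\wedge\boldsymbol\mu',\boldsymbol\nu\vee\boldsymbol\nu')$ and $(\boldsymbol\mu\vee\boldsymbol\mu',\boldsymbol\nu\wedge\boldsymbol\nu')$ are feasible. Hence

$$
\begin{aligned}
g(\mathbf x\vee\mathbf x')+g(\mathbf x\wedge\mathbf x')
&\le(\mathbf x\vee\mathbf x')\cdot(\boldsymbol\mu\wedge\boldsymbol\mu')+(\mathbf x\wedge\mathbf x')\cdot(\boldsymbol\mu\vee\boldsymbol\mu')+\mathbf d\cdot(\boldsymbol\nu+\boldsymbol\nu')\\
&\le g(\mathbf x)+g(\mathbf x'),
\end{aligned}
$$

where the second step is the rearrangement inequality in each coordinate. Thus $g$ is submodular.

Now let $0\le\mathbf x\le\mathbf c$, and let $\mathbf e_u$ be the $u$th unit vector. Apply submodularity to $\mathbf x^{\le u}$ and $\mathbf c^{<u}$, and then concavity in coordinate $u$:

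$$
g(\mathbf x^{\le u})-g(\mathbf x^{<u})\ \ge\ g(\mathbf c^{<u}+x_u\mathbf e_u)-g(\mathbf c^{<u})\ \ge\ x_uY_u .
$$

Summing over $u$ completes the proof. ∎

**Proof of Theorem 1.** Write $Y_u^t=Y_u^t(\theta_t)$, and define

$$
y_u^{s(u)}=Y_u^{s(u)},\qquad y_u^t=\mathbb E_\theta Y_u^t(\theta)\ \ \text{for } t>s(u),\qquad P_u=\sum_{t\ge s(u)}y_u^t .
$$

By (2),

$$
0\le p_u^t=\sum_{\tau>t}y_u^\tau\le P_u. \tag{5}
$$

Each $c_uY_u^t$ is at most a constant times the total request size of period $t$, so all expectations below are finite. Let $\Pi=\mathbb E\sum_uc_uP_u$. We show that the policy earns at least $\Pi$ and that hindsight earns at most $2\Pi$.

Let $x_u^t$ be the remaining size of $u$ before the decision in period $t$, so that $x_u^{s(u)}=c_u$. For $t>s(u)$, the numbers $c_u$ and $x_u^t$ and the function $Y_u^t(\cdot)$ are determined by $\mathcal H_{t-1}$, while $\theta_t$ is independent of $\mathcal H_{t-1}$. Therefore

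$$
\mathbb E[x_u^tY_u^t]=\mathbb E[x_u^ty_u^t],\qquad\mathbb E[c_uY_u^t]=\mathbb E[c_uy_u^t]. \tag{6}
$$

For $t=s(u)$, these identities hold by definition.

*The policy.* In the next display, sums run over resources with $s(u)\le t$. By Lemma 1, the reward in period $t$ is

$$
G_t(\mathbf x^t,\theta_t)+\sum_up_u^t(x_u^t-x_u^{t+1})\ \ge\ \sum_u\big[x_u^tY_u^t+p_u^t(x_u^t-x_u^{t+1})\big]. \tag{7}
$$

By (6), we may replace $Y_u^t$ with $y_u^t$ when taking expectations. We have $y_u^t+p_u^t=p_u^{t-1}$ for $t>s(u)$, $\;y_u^{s(u)}+p_u^{s(u)}=P_u$, and $p_u^T=0$. The sum over periods therefore telescopes on every sample path:

$$
\sum_{t=s(u)}^T\big[x_u^ty_u^t+p_u^t(x_u^t-x_u^{t+1})\big]=c_uP_u. \tag{8}
$$

So the expected reward is at least $\Pi$.

*Hindsight.* Take any plan $\mathbf q$ that is feasible for the realized sizes and signals, and write $t(e)=t(v(e))$. Its period-$t$ part is feasible for $G_t(\mathbf c,\theta_t)$, and it uses at most $c_u$ of resource $u$ in total. By (5) and Lemma 1,

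$$
\begin{aligned}
\sum_ew_eq_e&=\sum_e\big(w_e-a_ep_{u(e)}^{t(e)}\big)q_e+\sum_ep_{u(e)}^{t(e)}a_eq_e\\
&\le\sum_tG_t(\mathbf c,\theta_t)+\sum_uc_uP_u
\ =\ \sum_u\sum_{t\ge s(u)}c_uY_u^t+\sum_uc_uP_u .
\end{aligned}\tag{9}
$$

The right side does not depend on $\mathbf q$. By (6), its expectation is $2\Pi$. ∎

**Proof of Proposition 1.** One unit of supply arrives in period 1, and none arrives later. A unit of demand with reward $1$ arrives in period 1. With probability $\delta$, a unit with reward $1/(\beta\delta)$ arrives in period 2.

Matching $z$ in period 1 yields an expected total of at most $z+(1-z)=1$, while $\mathbb EH=2-\delta$. Let $\delta\downarrow0$. ∎

**Proof of Corollary 1.** (i) Given the older prices, the right side of (3) is nonnegative, continuous and nonincreasing in $p_u$. So (3) has a unique solution.

Define $y_u^t$ and $P_u$ as before. Then $P_u=y_u^{s(u)}+p_u\ge p_u\geq 0$, which is all that (9) requires. Since $x_u^t\ge x_u^{T+1}$, the left side of (8) is at least

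$$
c_uy_u^{s(u)}+x_u^{T+1}p_u+p_u(c_u-x_u^{T+1})=c_uP_u .
$$

The rest of the proof of Theorem 1 is unchanged.

(ii) Treat each arrived item as a resource of size one. For a set $A$ of items, let $G_t(A,\theta_t)$ be buyer $t$'s largest value minus price over subsets of the unexpired items in $A$. This function is nondecreasing and vanishes on the empty set.

Gross-substitutes functions are the $M^\natural$-concave set functions (Fujishige and Yang 2003). This class consists of submodular functions and is closed under restriction, subtraction of prices and supremal convolution (Murota 2003, Chapter 6). On the unexpired items, $G_t$ is the convolution of the priced valuation with the zero function. Hence $G_t$ is submodular.

The conclusions of Lemma 1 therefore hold for $0$–$1$ vectors, where concavity is not needed. A utility-maximizing buyer attains $G_t$ on the unsold items. Thus (6), (7) and (9) hold with welfare in place of reward, and part (i) applies. ∎

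**Proof of Proposition 2.** Write $Y_u^t=Y_u^t(\mathbf D^t)$, and let $\Pi=\mathbb E\sum_u\sum_{t\ge s(u)}c_uY_u^t$. Consider any policy that observes demand online, with remaining sizes $x_u^t$. We may condition on its private randomness.

For $t>s(u)$, the size $x_u^t$ is determined by $\mathbf D^1,\dots,\mathbf D^{t-1}$. Hence $\mathbb E[x_u^t(Y_u^t+p_u^t)]=\mathbb E[x_u^tp_u^{t-1}]$. Telescoping gives

$$
\mathbb E\sum_u\sum_{t\ge s(u)}\big[x_u^tY_u^t+p_u^t(x_u^t-x_u^{t+1})\big]=\mathbb E\sum_uc_u\big(Y_u^{s(u)}+p_u^{s(u)}\big)=\Pi. \tag{10}
$$

By (7) and (10), the seniority policy earns at least $\Pi$.

Any other policy earns at most

$$
\sum_tG_t(\mathbf c,\mathbf D^t)+\sum_{u,t}p_u^t(x_u^t-x_u^{t+1}).
$$

The first term has expectation $\Pi$ by Lemma 1. The second has expectation at most $\Pi$ by (10), because $x_u^tY_u^t\ge0$. ∎

**Proof of Proposition 3.** One unit of demand arrives in period 1, and none arrives later. Fix $M>1$. Supply type $t$ earns $M^t/\alpha^{t-1}$ in period $t$ and zero otherwise. In supply sequence $\tau$, one unit of type $t$ arrives in each period $t\le\tau$, and nothing arrives afterward.

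Let $z_t$ be the expected fraction of the demand cohort that a policy uses in period $t$ under sequence $T$. Some $\tau$ has $z_\tau\le1/T$. Under sequence $\tau$, the policy behaves identically through period $\tau$, so it earns at most $M^\tau/T+M^{\tau-1}$. Hindsight earns $M^\tau$. Let $M\to\infty$. ∎

**Proof of Theorem 2.** Removing resource $k$ from a solution of (1) loses at most $c_k\max_e(w_e^+/a_e)$, and $w_e\le r_e$. So the shares $\Phi_k$, the reservation values and the net rewards are bounded.

Let $Z_k$ be the amount of cohort $k$ used as a request, and let $B_k=c_k-Z_k$ be its size as a resource. The policy uses at most $Z_k+B_k=c_k$ of the cohort, so it is feasible.

In both allocation problems, the request sizes and net rewards of period $t$ are functions of $\theta_t$. Each $B_k$ is known before any decision that can use it. Both problems therefore satisfy Definition 1, and their hindsight values add up to $F(\mathbf B)$.

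Gross reward equals net reward plus $\sum_k\rho_kZ_k$. By Theorem 1, and then Lemma 1 in reverse order of arrival, the expected gross reward is at least

$$
\mathbb E\Big[\sum_k\rho_kZ_k+\tfrac12F(\mathbf B)\Big]\ \ge\ \mathbb E\sum_k\Big[\rho_kZ_k+\tfrac12B_k\Phi_k\Big]. \tag{11}
$$

The size $B_k$ is determined by $\mathcal H_{s(k)}$. The share $\Phi_k$ is a function of $\theta_{s(k)}$ and of later signals, which are independent of $\mathcal H_{s(k)}$. Hence $\mathbb E[\Phi_k\mid\mathcal H_{s(k)}]=2\rho_k$. The right side of (11) thus equals

$$
\Lambda:=\mathbb E\sum_k\rho_kc_k .
$$

A hindsight plan uses at most $c_k$ of cohort $k$ in its two roles together. It is therefore feasible for $F(\mathbf c)$, and

$$
H\le F(\mathbf c)+\sum_k\rho_kc_k=\sum_kc_k\Phi_k+\sum_k\rho_kc_k .
$$

Taking expectations gives $\mathbb EH\le3\Lambda$. ∎

**Proof of Theorem 3.** First let $\alpha=\beta=1$. Let $\xi_2,\xi_3,\xi_4$ be independent Bernoulli variables with means $\kappa=1/5$, $\lambda=1/8$ and $\delta=1/1000$. Each arrival below is one unit. Pairs are written as (demand, supply), and all unlisted rewards are zero.

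| Period | Arrivals | Rewards in this period |
|---|---|---|
| 1 | Demand 1 and supply 1 | $(1,1)$: $\kappa\lambda$ |
| 2 | If $\xi_2=1$: demand 2, supply 2 and supply 3 | $(1,2)$: $\lambda$; $\;(2,3)$: $1-\lambda$ |
| 3 | If $\xi_3=1$: supply 4. If $\xi_3=0$: demand 3 | $(1,4)$: $1$; $\;(3,3)$: $1$ |
| 4 | If $\xi_4=1$: demand 4 | $(4,3)$ and $(4,4)$: $1/\delta$ |

*Any policy.* Condition on the policy's private randomness. Let $z_1$ be the quantity matched on $(1,1)$ in period 1. Given $\xi_2=1$, let $z_2$ and $z_3$ be the quantities matched on $(1,2)$ and $(2,3)$ in period 2.

A unit of supply 3 or 4 earns at most $1$ in expectation over periods 3 and 4. Given $(\xi_2,\xi_3)$, the expected reward in those two periods is therefore bounded as follows.

- At $(0,0)$, it is zero.
- At $(0,1)$, it is at most $1$, since only supply 4 is useful.
- At $(1,0)$, it is at most $1-z_3$, since only supply 3 is useful.
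- At $(1,1)$, it is at most $(1-z_1-z_2)+1$, since only demands 1 and 4 are useful.

The total expected reward is at most

$$
\kappa\lambda z_1+\kappa\big[\lambda z_2+(1-\lambda)z_3\big]+(1-\kappa)\lambda+\kappa(1-\lambda)(1-z_3)+\kappa\lambda(2-z_1-z_2).
$$

All three decisions cancel, leaving $\kappa+\lambda=0.325$.

*Hindsight.* When $\xi_4=1$, serve demand 4 if supply 3 or 4 has arrived. This contributes $\kappa+\lambda-\kappa\lambda=0.3$ to the expectation.

When $\xi_4=0$, use the following matches.

| $(\xi_2,\xi_3)$ | Pairs | Reward |
|---|---|---|
| $(0,0)$ | $(1,1)$ | $\kappa\lambda$ |
| $(0,1)$ | $(1,4)$ | $1$ |
| $(1,0)$ | $(1,2)$ and $(3,3)$ | $1+\lambda$ |
| $(1,1)$ | $(1,4)$ and $(2,3)$ | $2-\lambda$ |

Their mean reward is

$$
(1-\kappa)(1-\lambda)\kappa\lambda+(1-\kappa)\lambda+\kappa(1-\lambda^2)+\kappa\lambda(2-\lambda)=0.36125.
$$

So $\mathbb EH\ge0.3+0.999\times0.36125>0.6608$, and $0.325/0.6608<0.492$.

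*General $\alpha,\beta>0$.* Change the arrival sizes to:

- $\alpha$ for supply 2;
- $\alpha^2/\beta$ for demand 2 and supply 3;
- $\alpha^2$ for demand 3 and supply 4;
- $\alpha^2\beta$ for demand 4.

For each rewarded pair, the two cohorts, if untouched, then have equal surviving quantities in the period of the reward. Divide the pair's reward by that quantity. Measured in fractions of cohorts, the instance is identical to the one above. ∎
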